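\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mis}{\mathsf{m}}
\newcommand{\distr}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cut}{\mathrm{Cut}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\title[Interpolation inequalities without Jacobi fields]{Sub-Riemannian interpolation inequalities without Jacobi fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the interpolation inequality of Barilari and Rizzi for optimal transport on ideal sub-Riemannian manifolds, of constant or varying rank. All derivatives are taken at the intermediate point of a transport geodesic, where the statement becomes Minkowski's determinant inequality for two Hessians. Jacobi fields, Riccati equations and the second variation of the energy are not needed. Along the way we recover the absolute continuity of the interpolating measures, and the failure of semiconvexity of the squared distance at the cut locus.
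\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CEMS} showed that, during optimal transport on a Riemannian manifold, the density at an intermediate time is controlled by the initial and final ones, with weights that record how geodesics distort volume. Inequalities of Borell--Brascamp--Lieb and Brunn--Minkowski type follow. Balogh, Krist\'aly and Sipos \cite{BKS} obtained such an estimate on the Heisenberg group by Riemannian approximation. Barilari and Rizzi \cite{BR} then proved it for all \emph{ideal} sub-Riemannian structures, the complete ones in which no non-constant minimizing geodesic is abnormal.

The proof in \cite{BR} follows the linearized Hamiltonian flow along the whole of each transport geodesic. It sets up Jacobi matrices in Darboux frames \cite[Sec.~3]{BR}, and excludes interior conjugate points through the second variation on the space of controls \cite[App.~A]{BR}. It then needs a positivity lemma based on Riccati comparison \cite[App.~B]{BR}, and a blow-up argument to exclude conjugate endpoints \cite[Sec.~4]{BR}. The recent sub-Finslerian extension \cite{Lin} also rests on Jacobi fields and the second variation, and we know of no proof in this generality that avoids them. The inequality itself, however, involves only three instants of time. In this note we prove it by looking at those three alone.

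\subsection{Interpolation inequalities}

Throughout, $(\distr,g)$ is an ideal sub-Riemannian structure on a connected $n$-dimensional manifold $M$, with distance $d$ and balls $\B_r(x)$, and $\mis$ is an (outer) measure with smooth positive density.

\begin{definition}
For $t\in[0,1]$, let $Z_t(x,B)$ be the set of positions at time $t$ of the minimizing geodesics $[0,1]\to M$ that start at $x$ and end in $B$. The \emph{distortion coefficients} are
\[
\beta_t(x,y):=\limsup_{r\downarrow0}\frac{\mis(Z_t(x,\B_r(y)))}{\mis(\B_r(y))}.
\]
\end{definition}

Let $\mathcal P_c(M)$ be the set of probability measures with compact support, and $\mathcal P_c^{ac}(M)$ the set of those that are absolutely continuous with respect to $\mis$. Given $\mu_0\in\mathcal P_c^{ac}(M)$ and $\mu_1\in\mathcal P_c(M)$, we write $T$ for the optimal map for the cost $d^2/2$, and $t\mapsto T_t(x)$ for the minimizing geodesic from $x$ to $T(x)$, see Proposition~\ref{p:monge}. We set $\mu_t:=(T_t)_\sharp\mu_0$. The following is the main theorem of \cite{BR}.

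\begin{theorem}[Interpolation inequality]\label{t:main}
Let $\mu_0\in\mathcal P_c^{ac}(M)$ and $\mu_1\in\mathcal P_c(M)$. Then $\mu_t$ has a density $\rho_t$ with respect to $\mis$ for every $t\in[0,1)$. If $\mu_1$ also has a density $\rho_1$, then for every $t\in[0,1]$
\begin{equation}\label{eq:main}
\frac1{\rho_t(T_t(x))^{1/n}}\ \ge\ \frac{\beta_{1-t}(T(x),x)^{1/n}}{\rho_0(x)^{1/n}}+\frac{\beta_t(x,T(x))^{1/n}}{\rho_1(T(x))^{1/n}}\qquad\text{for $\mu_0$-a.e.\ }x.
\end{equation}
For arbitrary $\mu_1\in\mathcal P_c(M)$ and $t\in[0,1)$, inequality \eqref{eq:main} holds with its last term deleted.
\end{theorem}

The proof, completed in Section~\ref{s:proof}, runs as follows. Let $z=T_t(x)$ and $y=T(x)\ne x$. Up to constants, a Kantorovich potential for time $t$ is pinched at $z$ between $\frac1{2t}d^2(x,\cdot)$ and $-\frac1{2(1-t)}d^2(\cdot,y)$. The two gaps have a minimum at $z$, so their Hessians $A_0,A_1$ are non-negative. By the chain rule and the area formula, the two terms on the right of \eqref{eq:main}, multiplied by $\rho_t(z)^{1/n}$, are at most
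\[
\left(\frac{\det A_0}{\det(A_0+A_1)}\right)^{1/n}\qquad\text{and}\qquad\left(\frac{\det A_1}{\det(A_0+A_1)}\right)^{1/n}.
\]
Minkowski's inequality says that the sum of these numbers is at most $1$.

\subsection{Regularity of distance}

To take Hessians we need the two squared distances to be smooth near $z$. Say that $w$ \emph{supports} $f$ at $z$ if $f-w$ has a local minimum there. Recall that $z$ lies outside the cut locus $\cut(x)$ when the minimizing geodesic from $x$ to $z$ is unique and not abnormal, and its initial covector is a regular point of $\exp_x$.

\begin{theorem}[Smoothness at supported points]\label{t:smooth}
Let $x\ne z$. If a $C^2$ function supports $d^2(x,\cdot)$ at $z$, then $d^2(x,\cdot)$ is smooth near $z$, and $z\notin\cut(x)$.
\end{theorem}

In \cite[Sec.~4]{BR} this fact is an outcome of the Jacobian estimate. We prove it first, in Section~\ref{s:smooth}, using only that the Hamiltonian flow consists of diffeomorphisms. It takes the place of the theory of conjugate points.

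\subsection{Relation with earlier work}

The use of the triangle inequality to produce non-negative Hessians, followed by Minkowski's inequality, is due to \cite{CEMS}. The idea of computing at the intermediate point comes from the theory of Wasserstein barycenters \cite{AC,KP}. In particular, the determinant computation in Section~\ref{s:jac} is a cotangent version, for two marginals, of the Riemannian one of Kim and Pass \cite[Thm.~4.6]{KP}. The Lipschitz dependence of the endpoints on the intermediate point is a classical feature of Mather and weak KAM theory \cite{BB,FF}, and it underlies the absolute continuity theorem of Figalli and Rifford \cite[Thm.~3.5]{FR}. Statements like Theorem~\ref{t:smooth} are known for other value functions \cite{CF,ACS}, through an analysis of the first conjugate time. Our proof instead sharpens the familiar remark that a smooth distance provides a right inverse of the exponential map, cf.\ \cite[Ch.~11]{ABB}: a Lipschitz bound on the gradient at a single point is already enough. The on-diagonal bound of Lemma~\ref{l:diag} is obtained as in \cite{BR}.

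No result proved in \cite{BR} is assumed. The facts we import are listed in Section~\ref{s:prel}. They all predate \cite{BR}, and are all used there as well.

\section{Preliminaries}\label{s:prel}

\subsection{Sub-Riemannian geometry}

General references are \cite{ABB,Jean,Rif}. The structure $(\distr,g)$ is given by smooth bracket-generating vector fields $X_1,\dots,X_m$, which need not be independent. For a control $v\in L^2([0,1],\R^m)$, let $E_x(v)$ be the endpoint of the solution of $\dot\gamma=\sum_iv_iX_i(\gamma)$ starting at $x$. Then
\[
c(x,y):=\tfrac12d^2(x,y)=\inf\{\tfrac12\|v\|^2\mid E_x(v)=y\},
\]
and $d$ induces the topology of $M$. By completeness, closed balls are compact and the infimum is attained. The trajectories of minimizing controls are the minimizing geodesics, and have constant speed. The absence of abnormal minimizers means that $D_vE_x$ is onto for every minimizing control $v\neq0$.

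For $t\in(0,1)$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:tri}
c(x,y)\le\frac{c(x,z)}t+\frac{c(z,y)}{1-t},\qquad\text{with equality if and only if }z\in Z_t(x,y).
\end{equation}

The Hamiltonian $H(\lambda)=\frac12\sum_i\langle\lambda,X_i\rangle^2$ has a complete flow $e^{s\vec H}$ on $T^*M$. Denoting by $\pi$ the bundle projection, we set
\[
\Phi_s:=\pi\circ e^{s\vec H}:T^*M\to M,\qquad s\in\R.
\]
Thus $\Phi_s(\lambda)=\exp_z(s\lambda)$ for $\lambda\in T_z^*M$. Since $e^{s\vec H}$ is a diffeomorphism, \emph{each $\Phi_s$ is a submersion}.

We will use once the nilpotent approximation \cite[Thm.~2.2]{Jean}. In privileged coordinates centered at any $x\in M$, one has $d(x,q)/\hat d(0,q)\to1$ as $q\to x$. Here $\hat d$ is a sub-Riemannian distance on $\R^n$, homogeneous of degree one under dilations $\mathrm{diag}(r^{w_1},\dots,r^{w_n})$ with all $w_i\ge1$.

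\subsection{Tools from analysis}

A function $f$ on a ball of $\R^n$ is \emph{$C$-semiconcave} if $f-C|\cdot|^2$ is concave. It is then locally Lipschitz, and for each point $h$ there is $q\in\R^n$ such that
\begin{equation}\label{eq:super}
f(h+k)\le f(h)+q\cdot k+C|k|^2\qquad\text{whenever $h+k$ is in the ball}.
\end{equation}
A finite-valued infimum of $C$-semiconcave functions is $C$-semiconcave. On $M$, the words semiconcave and Lipschitz always refer to charts. For a map $F$ into $M$, differentiable at $z\in M$, we write $\Jac F(z)$ for the absolute value of the determinant of $d_zF$, measured with $\mis$ at $z$ and at $F(z)$. We need three classical theorems.

\emph{Alexandrov's theorem} \cite[Thm.~14.25]{V}. A locally semiconcave function $u$ is twice differentiable at almost every $z$, in the following sense. It has a second order Taylor expansion at $z$, with symmetric matrix $D^2u(z)$, and its gradient, on the set where it exists, is differentiable at $z$ with differential $D^2u(z)$.

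\emph{The area formula} \cite[Sec.~3.3]{EG}, of which we use one inequality. If $L\subset M$ is compact, $F:L\to M$ is Lipschitz and $\rho\ge0$ is Borel, then
\begin{equation}\label{eq:area}
\int_{F(L)}\rho\,d\mis\le\int_L(\rho\circ F)\Jac F\,d\mis.
\end{equation}
The differential of $F$ relative to $L$ exists almost everywhere. It is unique at density points of $L$, where it can thus be computed from any extension of $F$ that is differentiable at the point.

\emph{Minkowski's inequality} \cite[II.4.1.8]{MM}. Symmetric non-negative $n\times n$ matrices satisfy $(\det A_0)^{1/n}+(\det A_1)^{1/n}\le\det(A_0+A_1)^{1/n}$.

\subsection{Semiconcavity and the Monge problem}

\begin{prop}[{\cite{CR}, \cite[Thm.~5.9, Prop.~5.5]{FR}}]\label{p:basic}
The cost $c$ has the following properties.
\begin{itemize}
\item[(i)] It is locally semiconcave off the diagonal. In particular, if $L$ is compact and $z\notin L$, the functions $c(x,\cdot)$, $x\in L$, are semiconcave with a common constant on a common coordinate ball around $z$.
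\item[(ii)] Let $x\ne z$. If $w$ is differentiable at $z$ and supports $c(x,\cdot)$ there, then $s\mapsto\exp_z(-s\,d_zw)$ is the only minimizing geodesic from $z$ to $x$. In particular $x=\Phi_{-1}(d_zw)$.
\end{itemize}
\end{prop}

\begin{prop}[{\cite[Thms.~2.3 and 3.2]{FR}}]\label{p:monge}
Let $\mu_0\in\mathcal P_c^{ac}(M)$ and $\mu_1\in\mathcal P_c(M)$. There is a $\mu_0$-a.e.\ unique optimal map $T$ from $\mu_0$ to $\mu_1$ for the cost $c$. Moreover, there is a continuous $\psi:M\to\R$ such that, for $\mu_0$-a.e.\ $x$, the function $\psi+c(\cdot,T(x))$ attains its minimum over $M$ at $x$, and exactly one minimizing geodesic joins $x$ to $T(x)$.
\end{prop}

The paper \cite{FR} is written for distributions of constant rank. To make clear that this plays no role, we recall proofs of both propositions in Appendix~\ref{a:rank}.

\section{Smoothness at supported points: proof of Theorem~\ref{t:smooth}}\label{s:smooth}

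The next standard estimate will be used here and in Section~\ref{s:ot}.

\begin{lemma}[Gradient bound]\label{l:grad}
Let $f$ be $C$-semiconcave on $\{|h|<2r\}\subset\R^n$, and suppose that $f(h)\ge f(0)+p\cdot h-C|h|^2$ on this ball. Then $f$ is differentiable at $0$ with gradient $p$, and
\[
|\nabla f(h)-p|\le6C|h|
\]
at every point of differentiability with $|h|<r$.
\end{lemma}

\begin{proof}
Subtracting an affine function, we assume $f(0)=0$ and $p=0$. At $h=0$ the lower bound forces $q=0$ in \eqref{eq:super}, so $|f|\le C|\cdot|^2$. At a point of differentiability $h$, and for $|k|=|h|$, inequality \eqref{eq:super} now gives
\[
-4C|h|^2\le f(h+k)\le\nabla f(h)\cdot k+2C|h|^2.
\]
Choose $k$ in the direction of $-\nabla f(h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
Let $f=c(x,\cdot)$. Take charts centered at $x$ and $z$, and canonical coordinates on $T^*M$ over the second one. By Proposition~\ref{p:basic}(i) and the hypothesis, Lemma~\ref{l:grad} applies to $f$. Let $p=\nabla f(0)$, and let $R$ and $P$ be the partial differentials of $\Phi_{-1}$ at $(0,p)$ in the base and fiber variables, respectively.

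At every small $h$ where $f$ is differentiable, Proposition~\ref{p:basic}(ii) with $w=f$ gives
\begin{equation}\label{eq:level}
\Phi_{-1}(h,\nabla f(h))=x.
\end{equation}
Since $\nabla f(h)-p=O(|h|)$, Taylor's formula for $\Phi_{-1}$ yields
\[
Rh+P(\nabla f(h)-p)=O(|h|^2).
\]
Let $\xi$ be a row vector with $\xi P=0$. Then $\xi Rh=O(|h|^2)$ on a dense set of small $h$, and hence $\xi R=0$. As $\Phi_{-1}$ is a submersion, $\xi=0$. Thus $P$ is invertible.

By the implicit function theorem, near $(0,p)$ the set $\Phi_{-1}^{-1}(x)$ is the graph of a smooth one-form $\alpha$. By \eqref{eq:level} and Lemma~\ref{l:grad}, $df=\alpha$ almost everywhere near $z$. Since $f$ is Lipschitz there, it is smooth.

Finally, $\Phi_{-1}^{-1}(x)=e^{\vec H}(T_x^*M)$, so the graph property says that $\exp_x$ is a local diffeomorphism at $e^{-\vec H}(d_zf)$. By Proposition~\ref{p:basic}(ii), this is the initial covector of the only minimizing geodesic from $x$ to $z$. Hence $z\notin\cut(x)$.
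\end{proof}

\begin{remark}[Failure of semiconvexity]
In the same chart, suppose that $f(h)+f(-h)-2f(0)\ge-C|h|^2$ for small $h$. Bounding $f(-h)$ by \eqref{eq:super}, we find a quadratic polynomial that supports $f$ at $z$, so $z\notin\cut(x)$. Therefore the second difference quotients of $d^2(x,\cdot)$ are unbounded from below at every point of $\cut(x)\setminus\{x\}$. This is the non-trivial implication in \cite[Thm.~6]{BR}.
\end{remark}

\section{Main Jacobian estimate}\label{s:jac}

Fix $t\in(0,1)$. To a pair $(x,y)$ we associate the functions
\begin{equation}\label{eq:f}
f_0:=\frac{c(x,\cdot)}t,\qquad f_1:=-\frac{c(\cdot,y)}{1-t}.
\end{equation}
To a function $u$ we associate, wherever it is differentiable, the maps
\begin{equation}\label{eq:S}
S_0:=\Phi_{-t}\circ du,\qquad S_1:=\Phi_{1-t}\circ du.
\end{equation}
They give the two endpoints of the normal geodesic whose covector at time $t$ is $du$.

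\begin{theorem}[Main Jacobian estimate]\label{t:jac}
Let $x\ne y$ and $Z_t(x,y)=\{z\}$. Let $u$ be semiconcave near $z$ and twice differentiable at $z$, and suppose that $f_0-u$ and $u-f_1$ have a minimum at $z$. If $\Jac S_0(z)\ne0$, then $\beta_{1-t}(y,x)$ and $\beta_t(x,y)$ are finite, and
\begin{equation}\label{eq:jac}
\bigl(\beta_{1-t}(y,x)\Jac S_0(z)\bigr)^{1/n}+\bigl(\beta_t(x,y)\Jac S_1(z)\bigr)^{1/n}\le1.
\end{equation}
\end{theorem}

\begin{proof}
The functions $f_0$ and $-f_1$ are semiconcave near $z$, and their sum has a minimum at $z$. Applying \eqref{eq:super} to either one, we obtain a quadratic polynomial that supports the other. By Theorem~\ref{t:smooth}, both are smooth near $z$. The functions $f_0,u,f_1$ have the same differential $\lambda$ at $z$ and, in a chart,
\[
A_0:=D^2(f_0-u)(z)\ge0,\qquad A_1:=D^2(u-f_1)(z)\ge0.
\]
We compare $S_0,S_1$ with the maps, smooth near $z$,
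\[
G_0:=\Phi_{-t}\circ df_1,\qquad G_1:=\Phi_{1-t}\circ df_0.
\]

\smallskip
\emph{Step 1: the differentials.} Let $(R_0,P_0)$ and $(R_1,P_1)$ be the partial differentials at $\lambda$ of $\Phi_{-t}$ and $\Phi_{1-t}$, in the base and fiber variables. For $w\in\{f_0,u,f_1\}$, the differentials at $z$ of $\Phi_{-t}\circ dw$ and $\Phi_{1-t}\circ dw$ are $R_i+P_iD^2w(z)$, with $i=0$ and $i=1$ respectively. By Proposition~\ref{p:basic}(ii), near $z$ we have
\[
\Phi_{-t}\circ df_0\equiv x,\qquad\Phi_{1-t}\circ df_1\equiv y.
\]
Hence $R_i=-P_iD^2f_i(z)$. In particular $P_i$ is invertible, since the $\Phi_s$ are submersions. Substituting for $R_i$, we obtain
\begin{align*}
d_zS_0&=-P_0A_0, & d_zG_0&=-P_0(A_0+A_1),\\
d_zS_1&=P_1A_1, & d_zG_1&=P_1(A_0+A_1).
\end{align*}
As $\Jac S_0(z)\ne0$, the matrix $A_0$ is positive definite, and so is $A_0+A_1$. Thus $G_0$ and $G_1$ are diffeomorphisms from a small neighbourhood $U$ of $z$ onto their images. Since $S_0(z)=G_0(z)=x$ and $S_1(z)=G_1(z)=y$, the density of $\mis$ cancels in the ratios
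\begin{equation}\label{eq:ratio}
\frac{\Jac S_i(z)}{\Jac G_i(z)}=\frac{\det A_i}{\det(A_0+A_1)},\qquad i=0,1.
\end{equation}

\smallskip
\emph{Step 2: the distortion coefficients.} Let $z'\in Z_t(x,y')$. As $y'\to y$, the point $z'$ stays in a compact set, and by \eqref{eq:tri} its limit points belong to $Z_t(x,y)=\{z\}$. So $z'\in U$ and $z'\neq y'$ whenever $y'$ is close to $y$. Again by \eqref{eq:tri}, the function $-(1-t)f_0$ supports $c(\cdot,y')$ at $z'$, and Proposition~\ref{p:basic}(ii) gives $y'=G_1(z')$. Therefore, for small $r$,
\[
Z_t(x,\B_r(y))\subset(G_1|_U)^{-1}(\B_r(y)).
\]
In the same way $tf_1$ supports $c(x',\cdot)$ at every point of $Z_t(x',y)=Z_{1-t}(y,x')$, and so
\[
Z_{1-t}(y,\B_r(x))\subset(G_0|_U)^{-1}(\B_r(x)).
\]
Changing variables and letting $r\downarrow0$, we get by continuity of the Jacobians
\begin{equation}\label{eq:beta}
\beta_{1-t}(y,x)\le\frac1{\Jac G_0(z)},\qquad\beta_t(x,y)\le\frac1{\Jac G_1(z)}.
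\end{equation}
Now \eqref{eq:jac} follows from \eqref{eq:ratio}, \eqref{eq:beta} and Minkowski's inequality.
\end{proof}

For mass that does not move we use the following substitute.

\begin{lemma}[On-diagonal bound]\label{l:diag}
For every $x\in M$ we have $\beta_{1-t}(x,x)^{1/n}+\beta_t(x,x)^{1/n}\le1$.
\end{lemma}

\begin{proof}
In privileged coordinates at $x$, the $\hat d$-ball of radius $r$ has Lebesgue measure proportional to $r^Q$, with $Q=\sum_iw_i\ge n$. The ball $\B_r(x)$ lies between two such balls of radii $(1\pm o(1))r$, so $\mis(\B_r(x))\sim Cr^Q$ for some $C>0$. Since $Z_s(x,\B_r(x))\subset\B_{sr}(x)$, we get $\beta_s(x,x)\le s^Q\le s^n$ for $s\in(0,1)$.
\end{proof}

\section{Optimal transport and interpolation inequalities}\label{s:ot}

\subsection{The intermediate potential}

Fix $t\in(0,1)$, and let $\mu_0,\mu_1,\psi$ be as in Proposition~\ref{p:monge}. Call $(x,z,y)$ a \emph{transport triple} if
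\[
x\in\supp\mu_0,\quad y\in\supp\mu_1,\quad z\in Z_t(x,y),\quad\psi+c(\cdot,y)\text{ attains its minimum over $M$ at }x.
\]
By \eqref{eq:tri} these triples form a compact set, which contains $(x,T_t(x),T(x))$ for $\mu_0$-a.e.\ $x$. Hence the set $K$ of their middle points is compact and carries $\mu_t$. Define a continuous function and an open set by
\begin{equation}\label{eq:u}
u(z):=\min_{x'\in\supp\mu_0}\left\{\psi(x')+\frac{c(x',z)}t\right\},\qquad\Omega:=\{u<\psi\}.
\end{equation}

\begin{lemma}[Intermediate potential]\label{l:pot}
Let $(x,z,y)$ be a transport triple, with $f_0,f_1$ as in \eqref{eq:f}.
\begin{itemize}
\item[(a)] Both $f_0-u$ and $u-f_1$ have a minimum at $z$.
\item[(b)] We have $z\in\Omega$ if and only if $x\ne y$.
\end{itemize}
Furthermore:
\begin{itemize}
\item[(c)] The function $u$ is locally semiconcave on $\Omega$. It is differentiable at each point of $K\cap\Omega$, and the restriction of $du$ to $K\cap\Omega$ is locally Lipschitz.
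\end{itemize}
\end{lemma}

\begin{proof}
For every $x'$, inequality \eqref{eq:tri} and the minimality of $x$ give
\[
\psi(x')+\frac{c(x',\cdot)}t\ \ge\ \psi(x')+c(x',y)+f_1\ \ge\ \psi(x)+c(x,y)+f_1.
\]
Consequently
\[
\psi(x)+c(x,y)+f_1\ \le\ u\ \le\ \psi(x)+f_0\qquad\text{on }M.
\]
At $z$ both bounds equal $\psi(x)+t\,c(x,y)$, which proves (a).

If $x=y$, then $z=x$ and $u(z)=\psi(z)$. In general,
\[
\psi(z)\ge\psi(x)+c(x,y)-c(z,y)=u(z)+t(1-t)\,c(x,y),
\]
and (b) follows.

For (c), let $z_0\in\Omega$ and choose an open $V\ni z_0$ with $\sup_Vu<\inf_V\psi$. For $z\in V$, all minimizers in \eqref{eq:u} lie in the compact set $\supp\mu_0\setminus V$. By Proposition~\ref{p:basic}(i), $u$ is semiconcave near $z_0$. Consider now the transport triples $(x,z,y)$ with $z$ close to $z_0$. Since $x$ is a minimizer in \eqref{eq:u}, we have $x\notin V$. Thus $d(z,y)=\frac{1-t}t\,d(x,z)$ is bounded away from zero, and $y$ ranges in a compact set that avoids $z_0$. The corresponding functions $-f_1$ are then semiconcave with a common constant on a common ball around $z_0$. By (a) and \eqref{eq:super}, Lemma~\ref{l:grad} applies to $u$ at all points of $K$ close to $z_0$, with the same $C$ and $r$. This gives the last two assertions.
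\end{proof}

\subsection{Interpolation inequalities: proof of Theorem~\ref{t:main}}\label{s:proof}

The cases $t=0$ and $t=1$ are immediate, because $\beta_0=0$ and $\beta_1=1$. Let $t\in(0,1)$. We take all densities to be Borel and finite-valued.

On $\Omega$, define $S_0,S_1$ by \eqref{eq:S}, with $u$ as in \eqref{eq:u}. On $K\setminus\Omega$, let $S_0=S_1$ be the identity, with Jacobian $1$. Every transport triple then satisfies
\[
S_0(z)=x,\qquad S_1(z)=y.
\]
Indeed, if $z\notin\Omega$ then $x=y=z$ by Lemma~\ref{l:pot}(b). If $z\in\Omega$, then by the same lemma $tu$ and $-(1-t)u$ are differentiable at $z$ and support $c(x,\cdot)$ and $c(\cdot,y)$ respectively, so Proposition~\ref{p:basic}(ii) applies. It follows that $(S_i)_\sharp\mu_t=\mu_i$ for $i=0,1$.

Let $i\in\{0,1\}$ be such that $\mu_i=\rho_i\mis$, and let $L$ be a compact subset of $K\cap\Omega$ or of $K\setminus\Omega$. The map $S_i$ is Lipschitz on $L$ by Lemma~\ref{l:pot}(c), so \eqref{eq:area} gives
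\[
\mu_t(L)\le\mu_i(S_i(L))\le\int_L(\rho_i\circ S_i)\Jac S_i\,d\mis.
\]
By inner regularity, the inequality between the outer terms extends to all Borel subsets of $K$. Taking $i=0$, we see that $\mu_t$ has a density $\rho_t$. Moreover, for each $i$ as above,
\begin{equation}\label{eq:dens}
\rho_t\le(\rho_i\circ S_i)\Jac S_i\qquad\mis\text{-a.e.\ on }K.
\end{equation}

Write $z=T_t(x)$ and $y=T(x)$. Since $\mu_t\ll\mis$, the following properties hold for $\mu_0$-a.e.\ $x$:
\begin{itemize}
\item $(x,z,y)$ is a transport triple and $Z_t(x,y)=\{z\}$, by Proposition~\ref{p:monge};
\item $\rho_t(z)>0$ and \eqref{eq:dens} holds at $z$, so that $\Jac S_0(z)\ne0$;
\item if $z\in\Omega$, then $u$ is twice differentiable at $z$, by Alexandrov's theorem.
\end{itemize}
For such $x$ inequality \eqref{eq:jac} holds, by Theorem~\ref{t:jac} and Lemma~\ref{l:pot} if $z\in\Omega$, and by Lemma~\ref{l:diag} otherwise. If $\mu_1=\rho_1\mis$, we insert \eqref{eq:dens} in both terms of \eqref{eq:jac} and obtain
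\[
\left(\beta_{1-t}(y,x)\,\frac{\rho_t(z)}{\rho_0(x)}\right)^{1/n}+\left(\beta_t(x,y)\,\frac{\rho_t(z)}{\rho_1(y)}\right)^{1/n}\le1,
\]
which is \eqref{eq:main}. For arbitrary $\mu_1$, we discard the second term of \eqref{eq:jac} and use \eqref{eq:dens} only for $i=0$.\hfill\qed

\appendix

\section{Varying rank: proof of Propositions~\ref{p:basic} and~\ref{p:monge}}\label{a:rank}

The arguments below are adapted from \cite{CR,FR,Rif}, and apply to an arbitrary generating family $X_1,\dots,X_m$.

\begin{proof}[Proof of Proposition~\ref{p:basic}]
(i) Fix $x_0\ne y_0$, and let $\mathcal V$ be the set of minimizing controls for this pair. Let $v_k$ be minimizing for pairs $(x_k,y_k)\to(x_0,y_0)$. The trajectories stay in a compact set. Along a subsequence they converge uniformly, and $v_k\rightharpoonup v$ with $E_{x_0}(v)=y_0$. Since $\|v\|\le\lim\|v_k\|=d(x_0,y_0)\le\|v\|$, the convergence is strong and $v\in\mathcal V$. In particular $\mathcal V$ is compact.

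The smooth map $(x,v)\mapsto(x,E_x(v))$ is a submersion at each point of $\{x_0\}\times\mathcal V$, as the structure is ideal. We can thus cover this set by finitely many open sets, each diffeomorphic to a product $W_j\times\Xi_j$ on which the map is the projection onto a neighbourhood $W_j$ of $(x_0,y_0)$ and $\frac12\|v\|^2$ has bounded second derivatives. By the previous paragraph, these sets contain $(x,v)$ whenever $v$ is minimizing for a pair $(x,y)$ close to $(x_0,y_0)$. Near this pair, $c$ is therefore the infimum of a family of smooth functions, indexed by the points of the $\Xi_j$, with uniformly bounded Hessians. Hence it is semiconcave. The second assertion follows by a finite covering of $L$.

(ii) A minimizing control $v$ from $x$ to $z$ is a local minimum of $\frac12\|\cdot\|^2-w\circ E_x$. Hence $d_zw\circ D_vE_x=\langle v,\cdot\rangle$, that is, $d_zw$ is a normal Lagrange multiplier for $v$. By the Hamiltonian form of the multiplier rule \cite[Ch.~8]{ABB}, the trajectory of $v$ is $s\mapsto\Phi_{s-1}(d_zw)$. Reversing time gives the statement.
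\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:monge}]
By Kantorovich duality \cite[Thm.~5.10]{V}, optimal plans exist, and there is a continuous $\chi$ on $\supp\mu_1$ such that they are all concentrated on the set $\Gamma$ of pairs $(x,y)$ realizing the maximum in
\[
\psi(x):=\max_{y\in\supp\mu_1}\{\chi(y)-c(x,y)\}.
\]
For $(x,y)\in\Gamma$ the function $\psi+c(\cdot,y)$ is minimal at $x$. It suffices to show that, for $\mis$-a.e.\ $x$, there is only one $y$ with $(x,y)\in\Gamma$, and only one minimizing geodesic from $x$ to $y$.

Let $L$ range over the non-empty intersections of $\supp\mu_1$ with finite unions of closed balls of rational radius, centered in a countable dense set. Define $\psi_L$ like $\psi$, with the maximum taken over $L$. By Proposition~\ref{p:basic}(i), $-\psi_L$ is locally semiconcave off $L$. So, for a.e.\ $x$, all the $\psi_L$ with $x\notin L$ are differentiable at $x$. For such $x$, let $(x,y),(x,y')\in\Gamma$ with $y,y'\ne x$, and choose $L$ containing $y,y'$ but not $x$. Then $-\psi_L$ supports both $c(\cdot,y)$ and $c(\cdot,y')$ at $x$. By Proposition~\ref{p:basic}(ii), $y=y'$, and the only minimizing geodesic from $x$ to $y$ is $s\mapsto\exp_x(s\,d_x\psi_L)$.

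It remains to exclude that $(x,x)\in\Gamma$ as well, by showing that the sets
\[
\Sigma_L:=\{x\notin L\mid(x,x)\in\Gamma,\ \psi_L(x)=\psi(x)\}
\]
are negligible. For $x,x'\in\Sigma_L$ we have $|\psi_L(x)-\psi_L(x')|\le c(x,x')$, which is at most $s^2/2$ when $x'=e^{sX_i}(x)$. By Fubini's theorem in flow boxes, for a.e.\ $x\in\Sigma_L$ with $X_i(x)\ne0$ there are arbitrarily small $s\ne0$ with $e^{sX_i}(x)\in\Sigma_L$. Hence $X_i\psi_L=0$ a.e.\ on $\Sigma_L$, for every $i$. So, for a.e.\ $x\in\Sigma_L$, the curve $s\mapsto\exp_x(s\,d_x\psi_L)$ is constant, whereas by the previous paragraph it ends in $L$. Thus $\mis(\Sigma_L)=0$.
\end{proof}

\end{document}
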